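\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathcal{BP}_k^n}
\newcommand{\Gr}{{\rm Gr}_{n-k}}
\newcommand{\E}{\mathcal E}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}

\title{\bf Volume difference inequalities by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the volume difference inequality of Giannopoulos and Koldobsky, with
the same constant and under weaker assumptions, from one elementary
rearrangement principle. We also give a short proof of its consequence for
symmetric convex bodies, in which the logarithmic factor disappears, and we
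obtain the companion inequalities for projections without the Fourier transform.
\end{abstract}

\section{Introduction}

Suppose that one body lies inside another and that their central sections have
almost the same areas. A volume difference inequality tells us how close their
volumes must be. For $1\ls k<n$, write $\Gr$ for the set of $(n-k)$-dimensional
subspaces of $\R^n$, and $|\cdot|$ for volume in the relevant dimension.
Giannopoulos and Koldobsky \cite{GK} studied the best constant $\gamma_{n,k}$ in
\begin{equation}\label{gamma}
|K|^{\frac{n-k}n}-|L|^{\frac{n-k}n}\ls \gamma_{n,k}^k
\max_{F\in\Gr}\big(|K\cap F|-|L\cap F|\big),
\end{equation}
where $L\subset K$ are origin-symmetric convex bodies in $\R^n$, and asked
whether it is bounded.

Let $\omega_n$ be the volume of the Euclidean unit ball $B_2^n$, and put
$c_{n,k}^k=\omega_n^{\frac{n-k}n}/\omega_{n-k}$; it is well known that
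$c_{n,k}<1$. If $K$ belongs to the class $\BP$ of generalized $k$-intersection
bodies (see Section \ref{sections}), then \eqref{gamma} holds with the constant
$c_{n,k}$, by results of Koldobsky \cite{K11} and of Koldobsky and Ma \cite{KM}.
The main theorem of \cite{GK} treats general bodies in terms of the distance
$$d_{\rm ovr}(K,\BP)=\inf\Big\{\big(|D|/|K|\big)^{1/n}:\ K\subset D,\ D\in\BP\Big\}.$$
Our first aim is a simpler proof of that theorem. It was stated in
\cite[Theorem 1.2]{GK} for origin-symmetric star bodies $K$ and $L$, and we
prove it in the following form.

\begin{theorem}\label{main}
Let $1\ls k<n$. For every star body $K$ in $\R^n$ and every Borel set
$L\subset K$,
\begin{equation}\label{main-ineq}
|K|^{\frac{n-k}n}-|L|^{\frac{n-k}n}\ls c_{n,k}^k\,d_{\rm ovr}^k(K,\BP)
\sup_{F\in\Gr}\big(|K\cap F|-|L\cap F|\big).
\end{equation}
\end{theorem}

The original proof, itself less than a page long, works with radial functions.
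It integrates their Radon transforms against the measure $\mu_D$ that represents
a body $D\in\BP$, and estimates one side by H\"older's inequality. It then
computes the total mass of $\mu_D$, bounds it by H\"older's inequality again, and
converts the resulting areas of spheres into $c_{n,k}$. We keep the integration
against $\mu_D$, which goes back to Lutwak \cite{Lu} and Zhang \cite{Zh}. The
other steps are replaced by one observation: among sets of a given volume, a
function has the largest integral over the set where it is largest. The proof
becomes the single chain \eqref{chain}. It needs neither H\"older's inequality
nor the mass of $\mu_D$, and it makes no use of the shape of $L$.

The observation is classical. In the form used here it is a case of a lemma of
Milman and Pajor \cite[Lemma 2.1]{MP}, and for star bodies it amounts to
Lutwak's dual Minkowski inequality, which is what H\"older's inequality supplies
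in \cite{GK}. The closest earlier argument is that of Giannopoulos, Koldobsky
and Zvavitch \cite[Theorem 1]{GKZ} (see also \cite{KPZv}), which contains the
last two steps of \eqref{chain}. Applied to $K\setminus L$, their argument gives
\eqref{main-ineq} with an extra factor $\frac n{n-k}$. We avoid this loss by
rearranging the removed set $L$ as well.

\medskip

To pass from Theorem \ref{main} to \eqref{gamma}, one has to bound
$d_{\rm ovr}(K,\BP)$ for convex $K$. This is the hard part of the known
argument. It is done in \cite[Corollary 1.3]{GK} by quoting the estimate
$$d_{\rm ovr}(K,\BP)\ls C\sqrt{n/k}\,[\log(en/k)]^{3/2}$$
of Koldobsky, Paouris and Zymonopoulou \cite{KPZy} (see also \cite{K15}), which
rests on covering numbers and Pisier's refinement of the reverse
Brunn--Minkowski inequality. We give a short proof of a stronger estimate.

\begin{theorem}\label{distance}
Let $1\ls k<n$. Every origin-symmetric convex body $K$ in $\R^n$ satisfies
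$$d_{\rm ovr}(K,\BP)\ls 8\sqrt{n/k}.$$
\end{theorem}

The proof adapts Klartag's method of exponential tilts \cite{Kl}. Its only deep
ingredient is the reverse Santal\'o inequality, which plays no role in Theorem
\ref{main}. The two theorems together give the following.

\begin{corollary}\label{convex}
Let $1\ls k<n$. For every origin-symmetric convex body $K$ in $\R^n$ and every
Borel set $L\subset K$,
$$|K|^{\frac{n-k}n}-|L|^{\frac{n-k}n}\ls \big(8\sqrt{n/k}\,\big)^k
\sup_{F\in\Gr}\big(|K\cap F|-|L\cap F|\big).$$
In particular, $\gamma_{n,k}\ls 8\sqrt{n/k}$.
\end{corollary}

In a recent preprint, J.~Tao \cite{Tao} answered the question of Giannopoulos
and Koldobsky in the negative by showing that $\gamma_{n,k}\gr c\sqrt{n/k}$ for
an absolute constant $c>0$; see \cite{Ha} for an earlier related example.
Corollary \ref{convex} matches this bound, so $\gamma_{n,k}$ is of order
$\sqrt{n/k}$ for all $n$ and $k$. Inserted into \cite[Corollary 1]{K15}, Theorem
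\ref{distance} also removes the logarithm from the slicing inequality for
measures on symmetric convex bodies, a problem raised in \cite[Section 1]{GKZ}.

\medskip

We turn to projections. Let $\Pi$ be the class of projection bodies. For a
convex body $K$, let $K|\xi^\perp$ be its orthogonal projection onto
$\xi^\perp$, let $S(K,\cdot)$ be its surface area measure, let $w(K)$ be the
average of its support function $h_K$ over the sphere, and put
$\overline K=|K|^{-1/n}K$. Set
$$d_{\rm vr}(L,\Pi)=\inf_{D\in\Pi,\ D\subset L}\Big(\frac{|L|}{|D|}\Big)^{1/n},
\qquad d_w(K,\Pi)=\inf_{D\in\Pi,\ D\supset K}\frac{w(D)}{w(K)}.$$
A parallel chain of inequalities proves \cite[Theorems 1.11 and 1.12]{GK}
without the Fourier transform, smooth approximation or curvature functions.

\begin{theorem}\label{proj}
Let $K$ and $L$ be origin-symmetric convex bodies in $\R^n$ with
$S(K,\cdot)\ls S(L,\cdot)$. Let $\delta$ and $\Delta$ be the minimum and the
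maximum of $\big|L|\xi^\perp\big|-\big|K|\xi^\perp\big|$ over $\xi\in S^{n-1}$.
Then
$$\frac{c_{n,1}}{d_{\rm vr}(L,\Pi)}\,\delta\ls |L|^{\frac{n-1}n}-|K|^{\frac{n-1}n}
\ls \sqrt{2\pi}\,d_w(K,\Pi)\,\frac{w(\overline K)}{\sqrt n}\,\Delta .$$
\end{theorem}

Theorems \ref{main} and \ref{distance} are proved in Section \ref{sections}, and
Theorem \ref{proj} in Section \ref{projections}. Standard facts about convex
bodies can be found in \cite{Sch}.

\section{Volume difference inequalities for sections}\label{sections}

Throughout this section $m=n-k$. A star body is a set
$A=\{x:\|x\|_A\ls1\}$, where $\|\cdot\|_A$ is continuous, positively homogeneous
of degree one, and positive away from the origin. An origin-symmetric star body
$D$ belongs to $\BP$ if there is a finite non-negative Borel measure $\mu_D$ on
$\Gr$ such that
\begin{equation}\label{def}
\int_{S^{n-1}}\|\theta\|_D^{-k}g(\theta)\,d\theta
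=\int_{\Gr}\int_{S^{n-1}\cap F}g(\theta)\,d\theta\,d\mu_D(F)
\end{equation}
for all continuous $g$, and hence, by the monotone class theorem, for all
bounded Borel $g$.

To a star body $A$ we attach the measure
$$\nu_A(E)=\frac mn\int_E\|x\|_A^{-k}\,dx .$$
Let $E$ be a bounded Borel set. By polar coordinates, the definition \eqref{def}
with $g(\theta)=\int_0^\infty r^{m-1}{\bf 1}_E(r\theta)\,dr$ reads
\begin{equation}\label{mixture}
\nu_D(E)=\frac mn\int_{\Gr}|E\cap F|\,d\mu_D(F),\qquad D\in\BP .
\end{equation}

\begin{lemma}\label{rearr}
For every star body $A$ and every bounded Borel set $E$,
$$\nu_A(E)\ls |A|^{\frac kn}|E|^{\frac mn},$$
with equality if $E=tA$ for some $t\gr0$.
\end{lemma}

\begin{proof}
In polar coordinates,
$\nu_A(tA)=\frac{t^m}n\int_{S^{n-1}}\|\theta\|_A^{-n}d\theta=t^m|A|$, which is
the case of equality. In general we may assume that $|E|>0$ and choose $t$ with
$|tA|=|E|$. The sets $E\setminus tA$ and $tA\setminus E$ have the same volume,
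and $\|x\|_A^{-k}$ is at most $t^{-k}$ on the first and at least $t^{-k}$ on the
second. Hence $\nu_A(E)\ls\nu_A(tA)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\Delta$ be the supremum in \eqref{main-ineq}, and let $B$ be the centered
Euclidean ball whose $m$-dimensional central sections have volume $\Delta$. Then
$|(K\setminus L)\cap F|\ls|B\cap F|$ for all $F\in\Gr$, and
$|B|^{m/n}=c_{n,k}^k\Delta$. If $K\subset D\in\BP$, then
\begin{equation}\label{chain}
|K|-|K|^{\frac kn}|L|^{\frac mn}\ \ls\ \nu_K(K\setminus L)\ \ls\
\nu_D(K\setminus L)\ \ls\ \nu_D(B)\ \ls\ |D|^{\frac kn}|B|^{\frac mn}.
\end{equation}
The first and last inequalities follow from Lemma \ref{rearr}, the second from
$\|\cdot\|_D\ls\|\cdot\|_K$, and the third from \eqref{mixture}. Divide by
$|K|^{k/n}$ and take the infimum over $D$. \qed

\begin{remark}
The ball enters \eqref{chain} only through its sections and its volume. Thus,
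for $K$ and $L$ as in Theorem \ref{main} and any bounded Borel set $M$ with
$|K\cap F|\ls|L\cap F|+|M\cap F|$ for all $F\in\Gr$, we get
$$|K|^{\frac mn}\ls|L|^{\frac mn}+d_{\rm ovr}^k(K,\BP)\,|M|^{\frac mn}.$$
\end{remark}

\begin{remark}
The lower estimate \cite[Theorem 1.7]{GK} was derived from a
Blaschke--Petkantschin formula and an inequality for random simplices. It too
follows from Lemma \ref{rearr}. Let $L\subset K$ be bounded Borel sets, and let
$B$ be the centered ball whose $m$-dimensional central sections have volume
$\delta=\inf_F(|K\cap F|-|L\cap F|)$. The ball $D=B_2^n$ satisfies \eqref{def}
with a rotation invariant $\mu_D$, so
$$\omega_n^{\frac kn}\,c_{n,k}^k\,\delta=\nu_D(B)\ls\nu_D(K\setminus L)
\ls\omega_n^{\frac kn}\big(|K|-|L|\big)^{\frac mn}.$$
That is, $(|K|-|L|)^{\frac{n-k}n}\gr c_{n,k}^k\,\delta$.
\end{remark}

For Theorem \ref{distance} we use two known facts. First, origin-symmetric
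ellipsoids belong to $\BP$; see \cite{GZ}. Second, an origin-symmetric convex
body $K$ and its polar $K^\circ$ satisfy the reverse Santal\'o inequality of
Bourgain and Milman \cite{BM}, which we take in Kuperberg's form \cite{Ku}:
\begin{equation}\label{santalo}
|K|\,|K^\circ|\gr\frac{\pi^n}{n!}\gr 2^{-n}\omega_n^2 .
\end{equation}
(The second inequality says that $n!\ls2^n\Gamma(\frac n2+1)^2$, which follows by
induction from $n$ to $n+2$.)

The next lemma produces a small ellipsoid that contains $K$ on average. The idea
of finding a good exponential tilt by integrating a Hessian determinant over a
multiple of $K^\circ$ is due to Klartag \cite{Kl}; see also \cite{KlM}. We apply
it to measures that need not be log-concave. We also use the $n$-th root of the
Laplace transform in place of its logarithm, which keeps the ellipsoid centered.

\begin{lemma}\label{ellipsoid}
Let $K$ be an origin-symmetric convex body in $\R^n$, let $1\ls k<n$, and let
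$P$ be a Borel probability measure on $\partial K$. There is an origin-symmetric
ellipsoid $\E$ such that
$$|\E|^{\frac1n}\ls8\sqrt{n/k}\,|K|^{\frac1n}
\qquad\text{and}\qquad \int\|x\|_\E^{-k}\,dP(x)\gr1 .$$
\end{lemma}

\begin{proof}
Since norms are even, we may assume that $P$ is even. If $P$ is carried by a
hyperplane $H$ through the origin, take a sufficiently thin ellipsoid containing
$K\cap H$. Otherwise, for $\xi\in\R^n$ define
$$Z(\xi)=\int e^{\langle x,\xi\rangle}dP(x),\qquad
dP_\xi=\frac{e^{\langle x,\xi\rangle}}{Z(\xi)}\,dP,\qquad
b(\xi)=\int x\,dP_\xi,\qquad T(\xi)=\int x\otimes x\,dP_\xi .$$
Then $Z\gr1$ because $P$ is even, $b\in K$ because $K$ is convex, and $T$ is
positive definite. The covariance matrix $T-b\otimes b$ is positive
semidefinite, so $\langle T^{-1}b,b\rangle\ls1$. For $\Phi=nZ^{1/n}$ we compute
$$\nabla\Phi=Z^{\frac1n}\,b,\qquad
\nabla^2\Phi=Z^{\frac1n}\Big(T-\big(1-\tfrac1n\big)\,b\otimes b\Big).$$
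This Hessian is positive definite, so $\nabla\Phi$ is injective. Moreover,
$$\det\nabla^2\Phi
=Z\Big(1-\big(1-\tfrac1n\big)\langle T^{-1}b,b\rangle\Big)\det T
\gr\frac1n\det T .$$
On $kK^\circ$ we have $Z\ls e^k\ls e^n$, and therefore
$\nabla\Phi(kK^\circ)\subset eK$. A change of variables gives
$$\frac1n\int_{kK^\circ}\det T(\xi)\,d\xi\ls|\nabla\Phi(kK^\circ)|\ls e^n|K| .$$
By this and \eqref{santalo}, we can fix $\xi\in kK^\circ$ such that $T=T(\xi)$
satisfies
$$\det T\ls\frac{n\,e^n|K|}{k^n|K^\circ|}
\ls n\Big(\frac{2e}k\Big)^n\frac{|K|^2}{\omega_n^2}.$$
Let $\E=e\sqrt n\,T^{1/2}B_2^n$. Since $n^{1/n}\ls e^{1/e}$,
$$|\E|^{\frac1n}\ls e\sqrt{2e\,n^{1/n}}\,\sqrt{n/k}\,|K|^{\frac1n}
\ls8\sqrt{n/k}\,|K|^{\frac1n}.$$
Finally,
$\int\|x\|_\E^2\,dP_\xi=\frac1{e^2n}\int\langle T^{-1}x,x\rangle\,dP_\xi=e^{-2}$.
Also $P_\xi\ls e^kP$, because $\xi\in kK^\circ$ and $Z\gr1$. By Jensen's
inequality,
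\[\int\|x\|_\E^{-k}dP\gr e^{-k}\int\|x\|_\E^{-k}dP_\xi
\gr e^{-k}\Big(\int\|x\|_\E^{2}\,dP_\xi\Big)^{-k/2}=1 .\qedhere\]
\end{proof}

As in \cite{KPZy}, the body containing $K$ will be a radial $k$-sum of
ellipsoids. Here we find it by duality.

\medskip

\noindent{\bf Proof of Theorem \ref{distance}.}
Put $R=8\sqrt{n/k}\,|K|^{1/n}$ and fix $0<a<1$. Let
$\mathcal C\subset C(\partial K)$ be the convex hull of the functions
$\|\cdot\|_\E^{-k}$, where $\E$ runs over the origin-symmetric ellipsoids with
$|\E|^{1/n}\ls R$. We claim that $\mathcal C$ meets the open convex set
$U=\{u\in C(\partial K):\min u>a\}$.

If not, the Hahn--Banach and Riesz theorems give a non-zero finite signed
measure $P$ on $\partial K$ with $\int f\,dP\ls\int u\,dP$ for all
$f\in\mathcal C$ and $u\in U$. Since $U$ is stable under adding non-negative
continuous functions, $P$ is non-negative, and we normalize it to be a
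probability measure. Letting $u$ decrease to the constant $a$, we get
$\int f\,dP\ls a<1$ for all $f\in\mathcal C$, contrary to Lemma \ref{ellipsoid}.

Thus some convex combination $\sum_i\lambda_i\|\cdot\|_{\E_i}^{-k}$, with
$|\E_i|^{1/n}\ls R$, exceeds $a$ on $\partial K$. Define a star body $D$ by
$$a\|x\|_D^{-k}=\sum_i\lambda_i\|x\|_{\E_i}^{-k},\qquad x\ne0 .$$
Then $K\subset D$, and $D\in\BP$ because \eqref{def} is linear in
$\|\cdot\|_D^{-k}$ and $\mu_D$. By Lemma \ref{rearr},
$$a|D|=a\,\nu_D(D)=\sum_i\lambda_i\,\nu_{\E_i}(D)\ls R^k|D|^{\frac mn}.$$
Hence $|D|^{1/n}\ls a^{-1/k}R$, and it remains to let $a\to1$. \qed

\section{Volume difference inequalities for projections}\label{projections}

For convex bodies $A$ and $C$, consider the mixed volume
$$V_1(A,C)=\frac1n\int_{S^{n-1}}h_C(\theta)\,dS(A,\theta).$$
We have $V_1(A,A)=|A|$ and $V_1(B_2^n,C)=\omega_nw(C)$. The role of Lemma
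\ref{rearr} is now played by Minkowski's first inequality
\begin{equation}\label{mink}
V_1(A,C)\gr|A|^{\frac{n-1}n}|C|^{\frac1n}.
\end{equation}
A body $D$ belongs to $\Pi$ if $h_D(\theta)=\big|Q|\theta^\perp\big|$ on
$S^{n-1}$ for some convex body $Q$. Cauchy's formula
$\big|Q|\theta^\perp\big|=\frac12\int|\langle\theta,\xi\rangle|\,dS(Q,\xi)$,
applied to $Q$ and to $A$, and Fubini's theorem give the counterpart of
\eqref{mixture}:
\begin{equation}\label{cauchy}
V_1(A,D)=\frac1n\int_{S^{n-1}}\big|A|\xi^\perp\big|\,dS(Q,\xi).
\end{equation}
This identity underlies the solution of Shephard's problem by Petty \cite{Pe}
and Schneider \cite{Sch67}, and it is used for quotients of volumes in
\cite{GKZ}.

\medskip

\noindent{\bf Proof of Theorem \ref{proj}.}
By Cauchy's formula, $\delta\gr0$. Put $W(C)=V_1(L,C)-V_1(K,C)$. Since
$S(K,\cdot)\ls S(L,\cdot)$, the functional $W$ is increasing with respect to
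inclusion. For $D\in\Pi$, formula \eqref{cauchy} with $A=L$, $K$ and $B_2^n$
shows that
$$\frac{\delta}{\omega_{n-1}}\,V_1(B_2^n,D)\ls W(D)
\ls\frac{\Delta}{\omega_{n-1}}\,V_1(B_2^n,D).$$
If $D\subset L$, this and \eqref{mink} give
$$c_{n,1}\,\delta\,|D|^{\frac1n}\ls W(D)\ls W(L)
\ls|L|-|K|^{\frac{n-1}n}|L|^{\frac1n}.$$
Dividing by $|L|^{1/n}$ and optimizing over $D$, we obtain the lower bound. If
$D\supset K$, then in the same way
$$|L|^{\frac{n-1}n}|K|^{\frac1n}-|K|\ls W(K)\ls W(D)
\ls\frac{\omega_n}{\omega_{n-1}}\,w(D)\,\Delta .$$
Divide by $|K|^{1/n}$ and optimize over $D$. The upper bound follows, because
$\omega_n/\omega_{n-1}=\int_{-\pi/2}^{\pi/2}\cos^nt\,dt
\ls\int_\R e^{-nt^2/2}dt=\sqrt{2\pi/n}$. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{BM} J.~Bourgain and V.~D.~Milman, \emph{New volume ratio properties for
convex symmetric bodies in $\R^n$}, Invent. Math. {\bf 88} (1987), 319--340.

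\bibitem{GK} A.~Giannopoulos and A.~Koldobsky, \emph{Volume difference
inequalities}, Trans. Amer. Math. Soc. {\bf 370} (2018), 4351--4372. Statements
are numbered as in arXiv:1608.03435.

\bibitem{GKZ} A.~Giannopoulos, A.~Koldobsky and A.~Zvavitch, \emph{Inequalities
for the Radon transform on convex sets}, Int. Math. Res. Not. (2022);
arXiv:2101.00287.

\bibitem{GZ} E.~Grinberg and G.~Zhang, \emph{Convolutions, transforms, and convex
bodies}, Proc. London Math. Soc. {\bf 78} (1999), 77--115.

\bibitem{Ha} J.~Haddad, \emph{The lower dimensional slicing inequality for
functions and related distance inequalities}, arXiv:2405.10223.

\bibitem{Kl} B.~Klartag, \emph{On convex perturbations with a bounded isotropic
constant}, Geom. Funct. Anal. {\bf 16} (2006), 1274--1290.

\bibitem{KlM} B.~Klartag and E.~Milman, \emph{Centroid bodies and the logarithmic
Laplace transform -- a unified approach}, J. Funct. Anal. {\bf 262} (2012), 10--34.

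\bibitem{K11} A.~Koldobsky, \emph{Stability in the Busemann--Petty and Shephard
problems}, Adv. Math. {\bf 228} (2011), 2145--2161.

\bibitem{K15} A.~Koldobsky, \emph{Slicing inequalities for measures of convex
bodies}, Adv. Math. {\bf 283} (2015), 473--488.

\bibitem{KM} A.~Koldobsky and D.~Ma, \emph{Stability and slicing inequalities for
intersection bodies}, Geom. Dedicata {\bf 162} (2013), 325--335.

\bibitem{KPZv} A.~Koldobsky, G.~Paouris and A.~Zvavitch, \emph{Measure comparison
and distance inequalities for convex bodies}, Indiana Univ. Math. J. {\bf 71}
(2022); arXiv:1912.00880.

\bibitem{KPZy} A.~Koldobsky, G.~Paouris and M.~Zymonopoulou, \emph{Isomorphic
properties of intersection bodies}, J. Funct. Anal. {\bf 261} (2011), 2697--2716.

\bibitem{Ku} G.~Kuperberg, \emph{From the Mahler conjecture to Gauss linking
integrals}, Geom. Funct. Anal. {\bf 18} (2008), 870--892.

\bibitem{Lu} E.~Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv.
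Math. {\bf 71} (1988), 232--261.

\bibitem{MP} V.~D.~Milman and A.~Pajor, \emph{Isotropic position and inertia
ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space},
Lecture Notes in Math. {\bf 1376}, Springer, 1989, 64--104.

\bibitem{Pe} C.~M.~Petty, \emph{Projection bodies}, Proc. Colloquium on Convexity
(Copenhagen, 1965), 1967, 234--241.

\bibitem{Sch67} R.~Schneider, \emph{Zu einem Problem von Shephard \"uber die
Projektionen konvexer K\"orper}, Math. Z. {\bf 101} (1967), 71--82.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, 2014.

\bibitem{Tao} J.~Tao, \emph{Volume difference inequalities for central sections
of origin-symmetric convex bodies}, arXiv:2611.31815.

\bibitem{Zh} G.~Zhang, \emph{Sections of convex bodies}, Amer. J. Math. {\bf 118}
(1996), 319--340.

\end{thebibliography}

\end{document}
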